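\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\step}[1]{\smallskip\noindent{\underline{\bf #1}}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Subcubic energy flux for stationary NS]
{Subcubic energy flux and the singular set of the stationary
Navier--Stokes equations in dimensions five and six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We improve the partial regularity theorems of Struwe and of Dong and Strain.
For every suitable weak solution of the unforced stationary Navier--Stokes
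equations in dimension five, the singular set has zero Hausdorff measure with
respect to the gauge
\[
r\,|\log r|^{a},\qquad a<\tfrac{17}{4}.
\]
In dimension six the same holds for $r^2|\log r|^a$ with $a<\frac{18}5$.
The proof rests on a new estimate for solutions of arbitrary size. The flux in
the local energy inequality is cubic in the velocity, yet we bound it by the
power $\frac{34}{13}+\eta$ (in dimension six, $\frac{36}{13}+\eta$) of a
$W^{1,s}$ norm with $s<2$, for any $\eta>0$. The gain comes from renormalizing
the head pressure equation away from the region of high speed. A covering
argument that can be repeated inside its own cubes converts this gain into the
logarithmic factors.
\end{abstract}

\maketitle
\noindent\textbf{Keywords.}
Stationary Navier--Stokes equations, partial regularity, head pressure,
reverse H\"older inequality, generalized Hausdorff measure.

\tableofcontents

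\section{Introduction}
\subsection{Background and Main Results}

Let $n\in\{5,6\}$ and let $\Omega\subset\R^n$ be open. We study the system
\begin{equation}\label{NS}
-\Delta u+(u\cdot\nabla)u+\nabla p=0,\qquad \nabla\cdot u=0
\end{equation}
for a velocity $u:\Omega\to\R^n$ and a pressure $p:\Omega\to\R$.

Partial regularity theory began with the three-dimensional evolution problem.
After the work of Scheffer \cite{Sch76}, Caffarelli, Kohn and Nirenberg
\cite{CKN82} proved that the singular set of a suitable weak solution is null
for the parabolic Hausdorff measure with gauge $r$. This is the gauge dictated
by the scaling of the energy. Choe and Lewis \cite{CL00} were the first to go
beyond it, reaching $r|\log r|^a$ for $a<\frac3{44}$. The range of $a$ was
enlarged in \cite{CY15,RWW,WWZ}, and Lei and Ren \cite{LR} obtained $a=1$.

For \eqref{NS} the gauge given by scaling is $r^{n-4}$. Struwe \cite{St88}
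proved that the singular set $\mathcal S$ satisfies $\mathcal H^1(\mathcal S)=0$
when $n=5$, and Dong and Strain \cite{DS12} proved
$\mathcal H^2(\mathcal S)=0$ when $n=6$. Criteria that require only smallness of
the velocity at one scale are due to Jia and \v{S}ver\'ak \cite{JS18}, Cui
\cite{Cui23}, and Li and Wang \cite{LW23}. Recently Li and Yu \cite{LY26} showed
that in dimension five small Dirichlet energy on one ball suffices, whatever the
mean velocity. They deduced that $\mathcal S$ locally has zero one-dimensional
Minkowski content. All these bounds on $\mathcal S$ are at the gauge $r^{n-4}$.

The stationary system has an extra structure: for smooth solutions, the head
pressure $p+\frac12|u|^2$ obeys a maximum principle. Frehse and
R\r{u}\v{z}i\v{c}ka \cite{FR94,FR95} and Struwe \cite{St95} used it to construct
regular solutions; see \cite{LiYang22,WY26} for higher dimensions. Chen, Wang,
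Wang, Yang and Yu \cite{CWWYY} used it to remove an isolated singularity in
dimension five when the scaled energy stays bounded there. For a general suitable
weak solution, however, the maximum principle is not known to hold across
$\mathcal S$.

This leads to the following question: {\bf Is the singular set of an arbitrary
suitable weak solution smaller than scaling predicts, and can the head pressure
be used to show it?} Theorems~\ref{thm:main} and~\ref{thm:flux} answer both parts
positively.

We work in the following class.

\begin{definition}\label{def:sws}
A pair $(u,p)\in H^1(\Omega)\times L^{\frac32}(\Omega)$ is a suitable weak
solution in $\Omega$ if it solves \eqref{NS} in distributions and
\begin{equation}\label{LEI}
2\int_\Omega|\nabla u|^2\phi\,dx\le
\int_\Omega\Big[|u|^2\Delta\phi+(|u|^2+2p)\,u\cdot\nabla\phi\Big]dx
\end{equation}
for all $0\le\phi\in C_c^\infty(\Omega)$.
\end{definition}

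The singular set $\mathcal S$ consists of the points near which $u$ is not
essentially bounded. It is relatively closed, and $(u,p)$ is smooth in
$\Omega\setminus\mathcal S$. Put
\[
a_5=\frac{17}4,\qquad a_6=\frac{18}5,\qquad
q_5=\frac{17}{13},\qquad q_6=\frac{18}{13},
\]
so that $(a_n-1)(q_n-1)=1$.

\begin{theorem}\label{thm:main}
Let $(u,p)$ be a suitable weak solution in $\Omega\subset\R^n$, $n\in\{5,6\}$.
Let $K\subset\Omega$ be compact and $a<a_n$. For every sufficiently small $r>0$,
the set $\mathcal S\cap K$ can be covered by finitely many balls whose radii
$R_i$ satisfy
\begin{equation}\label{cover}
r^4\le R_i\le r,\qquad \sum_i R_i^{\,n-4}\le|\log r|^{-a}.
\end{equation}
\end{theorem}

For a gauge function $h$, let $\mathcal H^h(F)$ be the limit as $r\to0$ of the
infimum of $\sum h(R_i)$ over all countable covers of $F$ by balls of radii
$R_i\le r$.

\begin{corollary}\label{cor:gauge}
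Every suitable weak solution satisfies $\mathcal H^h(\mathcal S)=0$, where
\[
h(r)=r|\log r|^a,\quad a<\tfrac{17}4\quad(n=5),\qquad
h(r)=r^2|\log r|^a,\quad a<\tfrac{18}5\quad(n=6).
\]
\end{corollary}

The main ingredient is the following estimate, which needs no smallness
assumption. We write $Q_r=(-r,r)^n$.

\begin{theorem}\label{thm:flux}
Let $n\in\{5,6\}$ and $q>q_n$. For every $s<2$ sufficiently close to $2$ there is
$C=C(n,q,s)$ such that every suitable weak solution in $Q_1$ satisfies
\begin{equation}\label{RH}
\|\nabla u\|_{L^2(Q_{1/4})}\le
C\Big(\|u\|_{W^{1,s}(Q_1)}+\|u\|_{W^{1,s}(Q_1)}^{\,q}\Big).
\end{equation}
\end{theorem}

\begin{remark}
Estimating the cubic flux in \eqref{LEI} by its absolute value gives \eqref{RH}
with $q=\frac32$. Our covering argument turns an exponent $q$ into the range
$a<q/(q-1)$, so the cubic bound would give $a<3$. The rest of the range is due to
the head pressure.

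We do not prove that $\mathcal S$ is empty, or that its dimension is less than
$n-4$, and we do not claim that $a_n$ and $q_n$ are optimal. Since the radii in
\eqref{cover} are not all equal, Theorem~\ref{thm:main} does not contain the
Minkowski estimate of \cite{LY26}, which is not used here.
\end{remark}

\subsection{Motivation and Outline of Proof}

Let $\Theta=p+\frac12|u|^2$. The energy entering a cube is measured by the flux
$\int\Theta\,u\cdot\nabla\phi$. For a smooth stationary Euler flow,
$\beta(\Theta)u$ is divergence free for every function $\beta$, so this flux
vanishes. We make this cancellation quantitative in the presence of viscosity and
of singular points.

We truncate $\Theta$ at a height $k$. Above this height the flux is small,
provided that $\nabla\phi$ is supported on well chosen hyperplanes. For the
truncated part we use the equation of $\Theta$, but only where the flow is smooth
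at the scale $1/A$ and has speed at most of order $A$. Two errors appear. The
first is $k$ times the mass flux into the excluded region, and it decreases with
$A$. The second is the viscous term $k^{-1}\int|\nabla\Theta|^2$, and it increases
with $A$. Balancing the three contributions gives $q_n$.

The fact that $s<2$ is what makes \eqref{RH} useful. Consider $J$ consecutive
dyadic scales $r$, and singular points at which the scaled energy is at most a
power of $J$. At a suitable scale, the $L^s$ norm of $\nabla u$ only sees the set
where $|\nabla u|$ equals $r^{-2}$ up to powers of $J$. These sets are almost
disjoint, so some scales carry only about $1/J$ of the energy. Inequality
\eqref{RH} then bounds the \emph{full} energy near the singular set by this small
portion. We can therefore repeat the selection inside the cubes just chosen, and
gain again.

Several of the tools have precedents. A subquadratic norm of $\nabla u$ was used
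for logarithmic improvements in \cite{CL00,LR}, and the pigeonhole principle over
scales is the key idea of \cite{LR}. Renormalization goes back to DiPerna and
Lions \cite{DL89}. Korobkov, Pileckas and Russo \cite{KPR15} estimated
$\nabla\Theta$ between level sets of $\Theta$ by velocity times vorticity. Cutoff
functions adapted to good slices appear, for instance, in \cite{BS21}.

Section~2 fixes notation. Section~3 proves the cubic bound and an
$\varepsilon$-regularity lemma in $W^{1,s}$. Section~4 estimates the flux of the
truncated head pressure. The main results are proved in Section~5.

\section{Preliminaries}

Let $Q_r(x)=x+Q_r$. Throughout, $\frac{2n}{n+1}<s<2$ and
$\sigma=\frac{ns}{n-s}$. Then
\begin{equation}\label{exponents}
2<\sigma<2s,\qquad \frac1s+\frac1\sigma<1.
\end{equation}
In Sections 2--4, constants depend only on $n$ and on the exponents. Define
\begin{align*}
Y(x,r)&=\Big(r^{2s-n}\int_{Q_r(x)}|\nabla u|^s\Big)^{\frac1s},&
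X(x,r)&=Y(x,r)+\Big(r^{s-n}\int_{Q_r(x)}|u|^s\Big)^{\frac1s},\\
E(x,r)&=r^{4-n}\int_{Q_r(x)}|\nabla u|^2,&
M(x,r)&=r\,|(u)_{Q_r(x)}|,
\end{align*}
where $(u)_Q$ is the mean over $Q$. These quantities and
Definition~\ref{def:sws} are compatible with the scaling
$(u,p)\mapsto(ru(x+r\,\cdot),r^2p(x+r\,\cdot))$. By the H\"older and Sobolev
inequalities,
\begin{equation}\label{basic}
Y^2\le CE,\qquad \int_{Q_r(x)}|u||\nabla u|\le Cr^{n-3}X(x,r)^2.
\end{equation}
By Poincar\'e's inequality, there is $C_0\ge1$ such that
\begin{equation}\label{mean}
X\le C_0(M+Y),\qquad M(x,\tfrac r2)\le\tfrac12M(x,r)+C_0Y(x,r).
\end{equation}

Set
\[
\Theta=p+\tfrac12|u|^2,\qquad \omega_{ij}=\partial_iu_j-\partial_ju_i,\qquad
|\omega|^2=\sum_{i<j}\omega_{ij}^2 .
\]
In $\Omega\setminus\mathcal S$, with summation over repeated indices, \eqref{NS}
gives
\begin{gather}
\partial_i\Theta=\partial_j\omega_{ji}+u_j\omega_{ij},\label{Lamb}\\
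u\cdot\nabla\Theta=\Delta\Theta-|\omega|^2,\label{head}\\
\Delta\omega_{ij}=u\cdot\nabla\omega_{ij}
+\partial_iu_l\,\omega_{lj}+\partial_ju_l\,\omega_{il}.\label{vort}
\end{gather}
Since $n\le6$, we have $u\in L^3_{\rm loc}$ and $\Theta u\in L^1_{\rm loc}$. After
an integration by parts and a mollification of the test function, \eqref{LEI}
implies
\begin{equation}\label{LEI2}
\int|\nabla u|^2\phi\le\int\Theta\,u\cdot\nabla\phi+\int|u||\nabla u||\nabla\phi|
\end{equation}
for every compactly supported Lipschitz function $\phi\ge0$. Adding a constant to
$p$ does not change \eqref{LEI2}.

We shall use one result on singular integrals.

\begin{lemma}[Mixed norm estimate, \cite{BCP62}]\label{lem:BCP}
If $1<\alpha_1,\alpha_2<\infty$, the Riesz transforms $\mathcal R_i$ of $\R^n$ are
bounded on $L^{\alpha_1}(\R;L^{\alpha_2}(\R^{n-1}))$.
\end{lemma}

\section{Local estimates below the energy exponent}

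In this section and the next, $(u,p)$ is a suitable weak solution in $Q_1$, and
$X=X(0,1)$. We assume $X>0$, as otherwise $u=0$. Let
\[
b_n=\frac{2(n-1)}{n-3},\qquad\text{so that}\qquad b_5=4,\quad b_6=\tfrac{10}3 .
\]

\subsection{A cutoff adapted to good hyperplanes}

\begin{lemma}\label{lem:slices}
Let $3<b<b_n$, and let $s<2$ be close enough to $2$, depending on $n$ and $b$.
After adding a constant to $p$, there is a Lipschitz function $\phi$ with
\[
\mathbf 1_{Q_{1/4}}\le\phi\le\mathbf 1_{Q_{1/2}},\qquad|\nabla\phi|\le C,
\]
such that, for the measure $d\lambda=|\nabla\phi|\,dx$,
\begin{equation}\label{slices}
\|u\|_{L^b(\lambda)}\le CX,\qquad
\|\Theta\|_{L^{b/2}(\lambda)}+\|\nabla\Theta\|_{L^1(Q_{1/2})}\le C(X+X^2).
\end{equation}
\end{lemma}

\begin{proof}
\step{Step 1: the velocity.}
Let $v=\zeta u$, where $\zeta\in C_c^\infty(Q_1)$ equals $1$ on $Q_{3/4}$. Fix a
coordinate $x_i$. We write $L^{\alpha_1}L^{\alpha_2}$ for the mixed space with
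$x_i$ as outer variable. The Sobolev inequalities in $\R^{n-1}$ and in $\R^n$ give
\[
\|v\|_{L^sL^\tau}+\|v\|_{L^\sigma L^\sigma}\le CX,\qquad
\tau=\frac{(n-1)s}{n-1-s}.
\]
By H\"older's inequality, $\|v\|_{L^{\alpha_1}L^{\alpha_2}}\le CX$ whenever
\[
\frac1{\alpha_1}=\frac{1-t}s+\frac t\sigma,\qquad
\frac1{\alpha_2}=\frac{1-t}\tau+\frac t\sigma,\qquad 0<t<1.
\]
At $s=2$ we have $\tau=b_n$, so a small fixed $t$ gives $\alpha_1>2$ and
$\alpha_2>b$. Both inequalities persist for $s$ near $2$. Since $v$ is supported
in $Q_1$, we conclude that
\begin{equation}\label{vmixed}
\|v\|_{L^{\alpha_1}L^b}\le CX,\qquad\alpha_1>2.
\end{equation}

\step{Step 2: the pressure.}
Let $p_1=\sum_{j,l}\mathcal R_j\mathcal R_l(v_jv_l)$, and define $\alpha_0>1$ by
$\frac1{\alpha_0}=\frac1s+\frac1\sigma$. We have
$\|\nabla(v\otimes v)\|_{L^{\alpha_0}}\le CX^2$. Hence \eqref{vmixed} and
Lemma~\ref{lem:BCP} give
\[
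\|p_1\|_{L^{\alpha_1/2}L^{b/2}}+\|\nabla p_1\|_{L^{\alpha_0}(\R^n)}\le CX^2 .
\]
The function $p_2=p-p_1$ is harmonic in $Q_{3/4}$, and
\[
\nabla p_2=\Delta u-\nabla\cdot(u\otimes u)-\nabla p_1 .
\]
Convolve this identity with a fixed radial mollifier supported in the ball of
radius $\frac18$. The mean value property gives $|\nabla p_2|\le C(X+X^2)$ on
$Q_{1/2}$. We normalize $p$ by $p_2(0)=0$, so that $|p_2|\le C(X+X^2)$ on
$Q_{1/2}$ as well. Together with \eqref{basic}, this proves the bound for
$\nabla\Theta$ in \eqref{slices}.

\step{Step 3: choice of the hyperplanes.}
Let $\Sigma_{i,t}=Q_{1/2}\cap\{x_i=t\}$ and
\[
g_i(t)=X^{-1}\|u\|_{L^b(\Sigma_{i,t})}
+(X+X^2)^{-1}\|\Theta\|_{L^{b/2}(\Sigma_{i,t})}.
\]
By Steps 1 and 2, $\int_{-1/2}^{1/2}g_i\,dt\le C$. Chebyshev's inequality provides
sets $I_i^-\subset(-\frac12,-\frac14)$ and $I_i^+\subset(\frac14,\frac12)$, each of
measure $\frac18$, on which $g_i\le C$. Put
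\[
\phi_i(t)=8\int_{-\infty}^t(\mathbf 1_{I_i^-}-\mathbf 1_{I_i^+}),\qquad
\phi(x)=\prod_{i=1}^n\phi_i(x_i).
\]
Then $|\nabla\phi(x)|\le8\,\mathbf 1_{Q_{1/2}}(x)\sum_i\mathbf 1_{I_i^-\cup I_i^+}(x_i)$
almost everywhere. The remaining bounds in \eqref{slices} follow from Fubini's
theorem.
\end{proof}

From now on $b$, $s$ and $\phi$ are as in Lemma~\ref{lem:slices}. Since $b>3$ and
$\lambda$ has bounded mass, \eqref{LEI2}, \eqref{basic} and \eqref{slices} give the
cubic bound
\begin{equation}\label{cubic}
\int_{Q_{1/4}}|\nabla u|^2\le C(X^2+X^3).
\end{equation}

\subsection{Regularity and derivative bounds}

The first assertion of the next lemma is a variant of the criteria in
\cite{JS18,Cui23,LW23}. We include a proof because we need the quantitative bounds.

\begin{lemma}\label{lem:eps}
There is $\varepsilon=\varepsilon(n,s)>0$ with the following property. If $(u,p)$
is a suitable weak solution in $Q_r(x)$ and $X(x,r)\le\varepsilon$, then
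$x\notin\mathcal S$ and
\begin{equation}\label{pointwise}
r|u(x)|\le C,\qquad r^2|\omega(x)|+r^3|\nabla\Theta(x)|\le CY(x,r).
\end{equation}
\end{lemma}

\begin{proof}
By scaling, let $x=0$ and $r=1$.

\step{Step 1: decay.}
Suppose $X\le1$. By \eqref{cubic}, $\|u\|_{H^1(Q_{1/4})}\le CX$. Let $w$ be the
convolution of $-\mathbf 1_{Q_{1/4}}(u\cdot\nabla)u$ with the fundamental solution
of the Stokes system. This kernel is $O(|y|^{2-n})$ and its gradient is
$O(|y|^{1-n})$. Hence \eqref{basic} gives $\|w\|_{W^{1,1}(Q_1)}\le CX^2$. The field
$u-w$ solves the homogeneous Stokes system in $Q_{1/4}$, so it is biharmonic there
and
\begin{equation}\label{stokes}
\|u-w\|_{C^1(Q_{1/8})}\le C\|u-w\|_{L^1(Q_{1/4})}\le CX.
\end{equation}
Therefore $\|w\|_{H^1(Q_{1/8})}\le CX$. Interpolating with the $W^{1,1}$ bound gives
$\|w\|_{W^{1,s}(Q_{1/8})}\le CX^{2/s}$. For $0<\rho\le\frac18$ we obtain
\[
X(0,\rho)\le C\rho X+C_\rho X^{2/s}.
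\]
Fix $\rho$ with $C\rho\le\frac12\rho^{3/4}$. Since $2/s>1$, we have
$X(0,\rho)\le\rho^{3/4}X$ whenever $X$ is small enough.

\step{Step 2: pointwise bounds.}
For $y\in Q_{1/2}$ we have $X(y,\frac12)\le C\varepsilon$. If $\varepsilon$ is
small, Step 1 can be iterated at $y$, and $X(y,t)\le Ct^{3/4}$ for
$0<t\le\frac12$. By \eqref{basic},
\[
\int_{Q_t(y)}|u||\nabla u|\le Ct^{\,n-\frac32}.
\]
Summing over dyadic $t$ shows that $|w|\le C$ on $Q_{1/8}$. By \eqref{stokes},
$|u|\le C$ there. The interior Stokes estimates now show that $u$ is smooth in
$Q_{1/8}$, with $|\nabla u|\le C$ on $Q_{1/16}$.

On $Q_{1/16}$, equation \eqref{vort} is thus a linear system for $\omega$ with
principal part $\Delta$ and bounded coefficients. Interior $W^{2,p}$ estimates and
the Sobolev embedding give
\[
|\omega(0)|+|\nabla\omega(0)|\le C\|\omega\|_{L^s(Q_{1/16})}\le CY(0,1).
\]
The bound for $\nabla\Theta(0)$ follows from \eqref{Lamb}.
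\end{proof}

\section{The flux of the truncated head pressure}

In this section we assume $1\le X\le A$, where $A$ is a parameter, and we set
\[
\gamma=\sigma\Big(1-\frac1s\Big)=\frac{n(s-1)}{n-s}.
\]

\subsection{Removing the region of high speed}

\begin{lemma}\label{lem:chi}
There are a compact set $Z\subset\overline Q_{1/2}\setminus\mathcal S$ and a smooth
function $\chi:\overline Q_{1/2}\to[0,1]$, vanishing outside $Z$, such that
\begin{gather}
\int_{Q_{1/2}}|u|\big(1-\chi+|\nabla\chi|\big)\le CX\Big(\frac XA\Big)^{\gamma},
\label{mass}\\
\int_Z\Big(|\omega|^2+A^{-2}|\nabla\Theta|^2+|\nabla\Theta||\nabla\chi|\Big)
\le CA^{4-2s}X^s.\label{viscous}
\end{gather}
\end{lemma}

\begin{proof}
\step{Step 1: construction.}
Fix $0\le\eta\in C_c^\infty(Q_1)$ with $\int\eta=1$ and $\eta>0$ on
$\overline Q_{1/2}$, and let $\eta_\ell=\ell^{-n}\eta(\cdot/\ell)$. Put
$\ell=c_0/A$, where $c_0\le\frac14$ will be a small constant. On
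$\overline Q_{1/2}$ define
\[
V=\eta_{\ell/2}*u,\qquad G=\eta_\ell*|\nabla u|^s,\qquad
Z=\big\{|V|^2\le2A^2,\ G\le2A^{2s}\big\}.
\]
Let $\chi_0:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on
$[2,\infty)$. Set
\[
\chi=\chi_0\big(A^{-2}|V|^2\big)\,\chi_0\big(A^{-2s}G\big).
\]

Since $\eta$ is bounded below on $Q_{1/2}$,
\[
Y(x,\tfrac\ell2)\le C\ell^2G(x)^{\frac1s},\qquad|\nabla V(x)|\le CG(x)^{\frac1s},
\]
with $C$ independent of $c_0$. For $x\in Z$, Poincar\'e's inequality gives
\[
X(x,\tfrac\ell2)\le C\big(\ell|V(x)|+Y(x,\tfrac\ell2)\big)\le Cc_0 .
\]
Fix $c_0$ so that $Cc_0\le\varepsilon$. By Lemma~\ref{lem:eps},
$Z\cap\mathcal S=\varnothing$, and
\begin{equation}\label{onZ}
|u|\le CA,\qquad|\omega|+A^{-1}|\nabla\Theta|\le CG^{\frac1s}\le CA^2
\qquad\text{on }Z.
\end{equation}
We also record that
\begin{gather}
\|V\|_{L^\sigma(Q_{1/2})}\le CX,\qquad\int_{Q_{1/2}}G\le X^s,\qquad
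\int_{Q_{1/2}}|\nabla G|\le CAX^s,\label{VG}\\
|\nabla\chi|\le C\Big(A^{-1}G^{\frac1s}\mathbf 1_{\{|V|\ge A\}}
+A^{-2s}|\nabla G|\Big)\mathbf 1_Z.\label{gradchi}
\end{gather}

\step{Step 2: proof of \eqref{mass}.}
Let $D=\{|V|\ge A\}\cup\{G\ge A^{2s}\}$, so that $\chi=1$ outside $D$. By
\eqref{VG}, $X\le A$ and $\sigma<2s$,
\[
|D|\le C(X/A)^\sigma+X^sA^{-2s}\le C(X/A)^\sigma .
\]
Using \eqref{onZ}--\eqref{gradchi} and H\"older's inequality, we bound the left
side of \eqref{mass} by
\[
C\int_D\big(|u|+G^{\frac1s}\big)+CA^{2-2s}X^s
\le CX|D|^{1-\frac1s}+CX^{2-s}(X/A)^{2s-2}.
\]
Since $2s-2>\gamma$ and $X\ge1$, this proves \eqref{mass}.

\step{Step 3: proof of \eqref{viscous}.}
On $Z$ we have $G^{2/s}\le CA^{4-2s}G$. By \eqref{onZ}--\eqref{gradchi}, the left
side of \eqref{viscous} is at most
\[
C\int_ZG^{\frac2s}+CA^{3-2s}\int_Z|\nabla G|\le CA^{4-2s}X^s.\qedhere
\]
\end{proof}

\subsection{The renormalized flux estimate}

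Fix a smooth odd function $\beta$ with $0\le\beta'\le1$, such that $\beta(t)=t$ for
$|t|\le1$ and $\beta'(t)=0$ for $|t|\ge2$. For $k>0$ put $\beta_k(t)=k\beta(t/k)$.
Then
\begin{equation}\label{beta}
|\beta_k|\le2k,\qquad|\beta_k'|\le1,\qquad|\beta_k''|\le\frac Ck,\qquad
|t-\beta_k(t)|\le|t|\,\mathbf 1_{\{|t|>k\}}.
\end{equation}

\begin{proposition}\label{prop:flux}
If $1\le X\le A$ and $0<k\le A^2$, then
\begin{equation}\label{fluxbound}
\Big|\int\Theta\,u\cdot\nabla\phi\Big|\le
C\Big[k^{-\frac{b-3}2}X^b+kX\Big(\frac XA\Big)^\gamma
+\frac{A^{6-2s}X^s}{k}+X^2\Big].
\end{equation}
\end{proposition}

\begin{proof}
Let $\chi$ be given by Lemma~\ref{lem:chi}. We split the flux as
\begin{align*}
\int\Theta\,u\cdot\nabla\phi
={}&\int\big(\Theta-\beta_k(\Theta)\big)u\cdot\nabla\phi
+\int\beta_k(\Theta)\,u\cdot\big((1-\chi)\nabla\phi-\phi\nabla\chi\big)\\
&+\int\beta_k(\Theta)\,u\cdot\nabla(\chi\phi)
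=:I_1+I_2+I_3.
\end{align*}

\smallskip\noindent{\underline{\it Estimate of $I_1$:}}
By \eqref{beta}, H\"older's inequality and \eqref{slices},
\[
|I_1|\le k^{-\frac{b-3}2}\int|\Theta|^{\frac{b-1}2}|u|\,d\lambda
\le k^{-\frac{b-3}2}\|\Theta\|_{L^{b/2}(\lambda)}^{\frac{b-1}2}\|u\|_{L^b(\lambda)}
\le Ck^{-\frac{b-3}2}X^b.
\]

\smallskip\noindent{\underline{\it Estimate of $I_2$:}}
By \eqref{beta} and \eqref{mass}, $|I_2|\le CkX(X/A)^\gamma$.

\smallskip\noindent{\underline{\it Estimate of $I_3$:}}
The function $\psi=\chi\phi$, extended by zero, is Lipschitz and supported in $Z$.
The solution is smooth near $Z$. We may therefore multiply \eqref{head} by
$\beta_k'(\Theta)\psi$ and integrate by parts. Since $\nabla\cdot u=0$, this gives
\[
I_3=\int\Big(\beta_k''(\Theta)|\nabla\Theta|^2\psi+\beta_k'(\Theta)|\omega|^2\psi
+\beta_k'(\Theta)\nabla\Theta\cdot(\phi\nabla\chi+\chi\nabla\phi)\Big).
\]
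By \eqref{beta}, \eqref{viscous} and the bound for $\nabla\Theta$ in
\eqref{slices},
\[
|I_3|\le C\Big(\frac{A^2}k+1\Big)A^{4-2s}X^s+CX^2 .
\]
As $k\le A^2$, the three estimates yield \eqref{fluxbound}.
\end{proof}

\section{Proofs of the main results}

\subsection{The subcubic estimate}

\begin{proof}[Proof of Theorem~\ref{thm:flux}]
The quantity $X$ is equivalent to $\|u\|_{W^{1,s}(Q_1)}$. If $X\le1$, then
\eqref{RH} follows from \eqref{cubic}. If $X>1$, take $k=X^\kappa$ and $A=X^\nu$,
where
\[
(\kappa,\nu)=\Big(\frac{36}{13},\frac{22}{13}\Big)\quad\text{if }n=5,\qquad
(\kappa,\nu)=\Big(\frac{44}{13},\frac{27}{13}\Big)\quad\text{if }n=6.
\]
Then $X\le A$ and $k\le A^2$. By \eqref{LEI2}, \eqref{basic} and
Proposition~\ref{prop:flux},
\[
\int_{Q_{1/4}}|\nabla u|^2\le C\big(X^{e_1}+X^{e_2}+X^{e_3}+X^2\big),
\]
with
\[
e_1=b-\frac{\kappa(b-3)}2,\qquad e_2=\kappa+1-\gamma(\nu-1),\qquad
e_3=(6-2s)\nu+s-\kappa .
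\]
Let $b\to b_n$ and $s\to2$, so that $\gamma\to\frac n{n-2}$. The limits of
$e_1,e_2,e_3$ are
\begin{align*}
n=5:&\qquad 4-\tfrac{18}{13}=\tfrac{49}{13}-\tfrac53\cdot\tfrac9{13}
=\tfrac{44}{13}+2-\tfrac{36}{13}=\tfrac{34}{13},\\
n=6:&\qquad \tfrac{10}3-\tfrac{22}{39}=\tfrac{57}{13}-\tfrac32\cdot\tfrac{14}{13}
=\tfrac{54}{13}+2-\tfrac{44}{13}=\tfrac{36}{13}.
\end{align*}
In both cases they equal $2q_n$. First fix $b<b_n$ with $e_1\le2q$. For all $s<2$
close to $2$, Lemma~\ref{lem:slices} applies and $e_2,e_3\le2q$. This proves
\eqref{RH}.
\end{proof}

\subsection{Covering the singular set}

Let $(u,p)$, $K$ and $a$ be as in Theorem~\ref{thm:main}. Choose $a'$ with
$\max\{a,1\}<a'<a_n$, and then $q>q_n$ so close to $q_n$ that
\begin{equation}\label{delta}
2\delta:=1-(a'-1)(q-1)>0 .
\end{equation}
Fix $s<2$ for which both Theorem~\ref{thm:flux} and Lemma~\ref{lem:eps} hold, and
an integer $N\ge a'/\delta$. Write
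\[
d=n-4,\qquad d\mu=|\nabla u|^2dx,\qquad r_j=2^{-j},\qquad X_j(x)=X(x,r_j),
\]
and define $Y_j$, $E_j$, $M_j$ in the same way. Fix $j_0\ge0$ such that
$Q_{r_{j_0}}(x)\subset\Omega$ for all $x\in K$. For $x\in\mathcal S\cap K$ and
$\rho\le r_{j_0}$, Lemma~\ref{lem:eps} and the rescaled form of \eqref{RH} give
\begin{equation}\label{singular}
X(x,\rho)>\varepsilon,\qquad \mu\big(Q_{\rho/4}(x)\big)\le C\rho^dX(x,\rho)^{2q}.
\end{equation}

Let $J$ be a large integer. From here on, constants may depend on $u$, $K$ and the
parameters just fixed, but not on $J$. Set $L=\frac{a'+1}{2-s}$ and
\begin{align*}
F&=\big\{x\in\mathcal S\cap K:\ E_j(x)\le J^{a'}\text{ for all }J\le j\le3J\big\},\\
W_j&=\big\{y\in\Omega:\ J^{-1}\le r_j^2|\nabla u(y)|\le J^L\big\}.
\end{align*}
Since $r_j^2=4^{-j}$, we have
\begin{equation}\label{overlap}
\sum_j\mathbf 1_{W_j}\le C\log J .
\end{equation}
By a \emph{block} we mean a set of $m=\lceil\log^2J\rceil$ consecutive integers
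contained in $[2J,3J]$.

\begin{lemma}\label{lem:goodscale}
There is $C_1$ such that, for large $J$, every $x\in F$ and every block $I$ admit
an index $j\in I$ with
\begin{equation}\label{goodscale}
r_j^dX_j(x)^2\le C_1\,\mu\big(Q_{r_j}(x)\cap W_j\big).
\end{equation}
\end{lemma}

\begin{proof}
We omit the argument $x$.

\step{Step 1: a bound for the mean.}
Iterating \eqref{mean} and using \eqref{basic}, we get
\[
M_j\le C+C\sum_{i=j_0}^{j-1}2^{i-j}E_i^{1/2}.
\]
Let $2J\le j\le3J$. Since $d\le2$, we always have $E_i^{1/2}\le C2^i$. Hence the
terms with $i<J$ contribute at most $C2^{2J-j}\le C$. For the other terms,
$E_i\le J^{a'}$. Thus $M_j\le CJ^{a'/2}$.

\step{Step 2: a scale where the gradient dominates.}
Suppose that $M_j>4C_0Y_j$ for all $j\in I$. By \eqref{mean},
$M_{j+1}\le\frac34M_j$ for these $j$. At the last index of $I$ we would have
\[
X_j\le2C_0M_j\le C\big(\tfrac34\big)^{m}J^{a'/2},
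\]
which tends to $0$ as $J\to\infty$. This contradicts \eqref{singular}. So
$M_j\le4C_0Y_j$ for some $j\in I$, and for this $j$,
\begin{equation}\label{balanced}
\varepsilon<X_j\le CY_j .
\end{equation}

\step{Step 3: localization to $W_j$.}
Split $Q_{r_j}(x)$ according to whether $r_j^2|\nabla u|$ is below $J^{-1}$, above
$J^L$, or in between. On the second part use
$|\nabla u|^s\le(J^Lr_j^{-2})^{s-2}|\nabla u|^2$, and on the third use H\"older's
inequality. We obtain
\[
Y_j^s\le2^nJ^{-s}+J^{-L(2-s)}E_j
+C\Big(r_j^{-d}\mu\big(Q_{r_j}(x)\cap W_j\big)\Big)^{\frac s2}.
\]
The first two terms are $O(J^{-1})$, while $Y_j$ is bounded below by
\eqref{balanced}. For large $J$ they can be absorbed into the left side. Then
\eqref{balanced} gives \eqref{goodscale}.
\end{proof}

For $0\le l\le N+1$, put $t_l=2J+l\lfloor J/(N+1)\rfloor$. These integers lie in
$[2J,3J]$.

\begin{lemma}\label{lem:step}
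Let $J$ be large, $0\le l\le N$ and $F'\subset F$. Let $U\subset\Omega$ be an open
set containing $Q_{2^{-t_l}}(x)$ for every $x\in F'$. Then there are finitely many
points $x_i\in F'$ and numbers $\rho_i\in[8\cdot2^{-t_{l+1}},2^{-t_l}]$ such that
\begin{equation}\label{onestep}
F'\subset\bigcup_iQ_{\rho_i/8}(x_i),\qquad
\sum_i\rho_i^dX(x_i,\rho_i)^2\le C\,\frac{\log^3J}{J}\,\mu(U).
\end{equation}
\end{lemma}

\begin{proof}
The interval $[t_l,t_{l+1}-3]$ contains at least $J/(C\log^2J)$ disjoint blocks. By
\eqref{overlap}, one of them, say $I$, satisfies
\begin{equation}\label{pigeon}
\sum_{j\in I}\mu(U\cap W_j)\le C\,\frac{\log^3J}J\,\mu(U).
\end{equation}
For $j\in I$, consider the points of $F'$ at which \eqref{goodscale} holds. Among
them choose a maximal set $P_j$ whose elements are at mutual distance at least
$r_j/8$ in the maximum norm. By maximality and Lemma~\ref{lem:goodscale}, the cubes
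$Q_{r_j/8}(x)$ with $j\in I$ and $x\in P_j$ cover $F'$.

For fixed $j$, the cubes $Q_{r_j}(x)$, $x\in P_j$, lie in $U$, and their overlap is
bounded in terms of $n$. Hence \eqref{goodscale} gives
\[
\sum_{x\in P_j}r_j^dX_j(x)^2\le C\mu(U\cap W_j).
\]
Summing over $j\in I$ and using \eqref{pigeon} proves \eqref{onestep}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call $\sum_i\varrho_i^d$ the \emph{cost} of a family of cubes $Q_{\varrho_i}(x_i)$.

\step{Step 1: points of large energy.}
Each point of $(\mathcal S\cap K)\setminus F$ is the center of a cube $Q_{r_j}(x)$
with $J\le j\le3J$ and $r_j^d<J^{-a'}\mu(Q_{r_j}(x))$. By Vitali's lemma, the
fivefold dilates of a disjoint subfamily cover $(\mathcal S\cap K)\setminus F$.
This subfamily is finite, and the cover costs at most $5^dJ^{-a'}\mu(\Omega)$.

\step{Step 2: induction.}
For $0\le l\le N$ we construct sets $F_l\subset F$ and open sets
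$U_l\subset\Omega$ such that
\begin{equation}\label{induction}
Q_{2^{-t_l}}(x)\subset U_l\quad\text{for all }x\in F_l,\qquad
\mu(U_l)\le J^{-l\delta}\mu(\Omega).
\end{equation}
Start with $F_0=F$ and $U_0=\Omega$. Given $F_l$ and $U_l$ with $l<N$, apply
Lemma~\ref{lem:step} to them, and write $\xi_i=X(x_i,\rho_i)$. Call an index $i$
\emph{heavy} if $\xi_i^2\ge J^{a'-1}$, and \emph{light} otherwise.

We add the cubes $Q_{\rho_i/8}(x_i)$ with $i$ heavy to our cover. By
\eqref{onestep}, their cost is at most
\begin{equation}\label{heavy}
J^{1-a'}\sum_i\rho_i^d\xi_i^2\le CJ^{-a'}\log^3J .
\end{equation}
The points of $F_l$ not yet covered belong to the first of the sets
\[
F_{l+1}=F_l\cap\bigcup_{i\text{ light}}Q_{\rho_i/8}(x_i),\qquad
U_{l+1}=\bigcup_{i\text{ light}}Q_{\rho_i/4}(x_i).
\]
The inclusion in \eqref{induction} holds at level $l+1$ because
$2^{-t_{l+1}}\le\rho_i/8$. By \eqref{singular}, \eqref{onestep} and \eqref{delta},
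\[
\mu(U_{l+1})\le C\sum_{i\text{ light}}\rho_i^d\xi_i^{2q}
\le CJ^{(a'-1)(q-1)}\sum_i\rho_i^d\xi_i^2
\le CJ^{-2\delta}(\log^3J)\,\mu(U_l).
\]
For large $J$ the right side is at most $J^{-\delta}\mu(U_l)$. This completes the
induction.

\step{Step 3: conclusion.}
Apply Lemma~\ref{lem:step} once more, to $F_N$ and $U_N$, and add all the resulting
cubes to the cover. Since $X(x_i,\rho_i)>\varepsilon$, their cost is at most
\[
C\varepsilon^{-2}\mu(U_N)\le CJ^{-N\delta}\le CJ^{-a'}.
\]
Together with Step 1 and \eqref{heavy}, this gives a finite cover of
$\mathcal S\cap K$ by cubes $Q_{\varrho_i}(x_i)$ with
\[
2^{-3J}\le\varrho_i\le5\cdot2^{-J},\qquad\sum_i\varrho_i^d\le CJ^{-a'}\log^3J .
\]
Each cube lies in the concentric ball of radius $R_i=3\varrho_i$. Given a small
$r$, let $J$ be the least integer with $15\cdot2^{-J}\le r$. Then
$r^4\le(r/30)^3\le R_i\le r$, and $J$ is comparable to $|\log r|$. Since $a'>a$,
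\eqref{cover} holds for all sufficiently small $r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gauge}]
It suffices to treat $0\le a<a_n$. Let $K\subset\Omega$ be compact, and apply
Theorem~\ref{thm:main} with an exponent $\tilde a\in(a,a_n)$. Since $R_i\ge r^4$,
\[
\sum_iR_i^{\,n-4}|\log R_i|^a\le4^a|\log r|^{a-\tilde a}\longrightarrow0
\qquad\text{as }r\to0.
\]
Hence $\mathcal H^h(\mathcal S\cap K)=0$. Exhausting $\Omega$ by compact sets gives
$\mathcal H^h(\mathcal S)=0$.
\end{proof}

\end{document}
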